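\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}
\newcommand{\proofend}{\hspace*{\fill}$\Box$\par\smallskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vzero}{\mathbf{0}}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\herdisc}{herdisc}
\DeclareMathOperator{\detlb}{detlb}

\title{The determinant bound for discrepancy\\
and the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Matou\v{s}ek showed in 2011 that the hereditary discrepancy of $m$ sets
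on $n$ points exceeds the determinant lower bound of Lov\'asz, Spencer,
and Vesztergombi by a factor of at most $O(\log(mn)\sqrt{\log n}\,)$.
Jiang and Reis later reduced the factor to $O(\sqrt{\log m\log n}\,)$.
Both proofs combine semidefinite duality with the analysis of a random
walk. We give a self-contained proof of about one page, which yields the
factor $\sqrt{2e\ln(2m)\ln(n+1)}$ for all real matrices. It consists of
minimizing one explicit function over the cube $[-1,1]^n$. The
Binet--Cauchy formula and the second derivative test show that the
minimum is attained at a vertex, and this vertex is the desired coloring.
\end{abstract}

\section{Introduction}

Let $A$ be a real $m\times n$ matrix, $m,n\ge1$. We write
$[n]:=\{1,\ldots,n\}$, and $A[I,J]$ stands for the submatrix with rows
indexed by $I$ and columns indexed by $J$, where a star means all
indices. The \emph{discrepancy} and the \emph{hereditary discrepancy}
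of $A$ are
$$
\disc(A):=\min_{\vx\in\{-1,1\}^n}\|A\vx\|_\infty,
\qquad
\herdisc(A):=\max_{\emptyset\ne J\subseteq[n]}\disc(A[*,J]).
$$
We also put
$$
\detlb(A):=\max_{k\ge1}\ \max_{|I|=|J|=k}\bigl|\det A[I,J]\bigr|^{1/k}.
$$
For a system $\FF$ of $m$ subsets of $[n]$, the quantities $\disc(\FF)$,
$\herdisc(\FF)$, and $\detlb(\FF)$ are those of its $m\times n$
incidence matrix. The last of them is called the \emph{determinant lower
bound}, because of the following result.

\begin{theorem}[Lov\'asz, Spencer, and Vesztergombi \cite{LSV}]\label{t:lsv}
Every finite set system $\FF$ satisfies $\detlb(\FF)\le 2\herdisc(\FF)$.
\end{theorem}

No constant factor suffices in the opposite direction. The ratio
$\herdisc(\FF)/\detlb(\FF)$ has order at least $(\log n)/\log\log n$ in
an example of Hoffman, and at least $\log n$ in a construction of
P\'alv\"olgyi \cite{Pal}; both are described in \cite{Mat}. The main
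theorem of Matou\v{s}ek \cite{Mat} says that the ratio cannot be much
worse: for $n\ge2$,
\begin{equation}\label{e:mat}
\herdisc(\FF)\le\detlb(\FF)\cdot O\bigl(\log(mn)\sqrt{\log n}\,\bigr).
\end{equation}
Jiang and Reis \cite{JR} simplified his argument and improved the factor
to $O(\sqrt{\log m\log n}\,)$. Li and Nikolov \cite{LN} showed that this
order is optimal for $n\le m\le 2^{n^{1-\varepsilon}}$, with any fixed
$\varepsilon\in(0,1)$.

Here we give a short, elementary proof of the bound in its optimal form,
with an explicit constant.

\begin{theorem}\label{t:main}
For every real $m\times n$ matrix $A$,
$$
\herdisc(A)\le\detlb(A)\cdot\sqrt{2e\,\ln(2m)\,\ln(n+1)}.
$$
\end{theorem}

For $n\ge2$ we have $\sqrt{\ln(2m)}=O(\log(mn))$ and
$\ln(n+1)=O(\log n)$, so Theorem~\ref{t:main} contains (\ref{e:mat}) for
all $m$ and $n$. Its proof uses none of the results quoted above.

Matou\v{s}ek applied (\ref{e:mat}) to a question of S\'os on the
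hereditary discrepancy of a union of set systems. Theorem~\ref{t:main}
gives this application in the following form.

\begin{theorem}\label{t:union}
If $\FF=\FF_1\cup\cdots\cup\FF_t$ consists of $m$ subsets of $[n]$, then
$$
\herdisc(\FF)\le
2e\sqrt{2\ln(2m)\ln(n+1)}\cdot
\biggl(\,\sum_{\ell=1}^t\herdisc(\FF_\ell)^2\biggr)^{1/2}.
$$
\end{theorem}

Since the last factor is at most $\sqrt t\,\max_\ell\herdisc(\FF_\ell)$,
this includes the bounds for unions in \cite{Mat} and \cite{JR}. To
obtain Theorem~\ref{t:union}, we apply Theorem~\ref{t:main} to $\FF$,
then the lemma below, and finally Theorem~\ref{t:lsv} to each
$\FF_\ell$. The lemma is a slight refinement of \cite[Lemma~4]{Mat}, and
it is not needed for Theorem~\ref{t:main}.

\begin{lemma}\label{l:union}
Suppose that every row of a real matrix $A$ occurs as a row of one of
the matrices $A_1,\ldots,A_t$. Then
$\detlb(A)^2\le e\sum_{\ell=1}^t\detlb(A_\ell)^2$.
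\end{lemma}

\heading{Earlier proofs and the present one. }
The proofs in \cite{Mat} and \cite{JR} have three parts. First, the
random walk of Bansal \cite{Ban} converts solutions of a semidefinite
relaxation into a coloring. Its analysis needs a bound on the rate at
which coordinates reach $\pm1$, and a martingale tail inequality.
Second, semidefinite duality turns a large value of the relaxation into
a system of weights on the rows. Third, the Binet--Cauchy formula turns
the weights into a large subdeterminant. Another approach, due to
Matou\v{s}ek, Nikolov, and Talwar \cite{MNT}, passes through the
$\gamma_2$ norm. It also uses duality, and it obtains the coloring from
Banaszczyk's vector balancing theorem.

We keep only the third part, which is Matou\v{s}ek's calculation and
appears below as Lemma~\ref{l:dir}. The first two parts are replaced by
minimizing
$$
\ln\sum_{i=1}^m\cosh\bigl((A\vx)_i\bigr)
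\;+\;\mu\ln\Bigl(1+\sum_{j=1}^n(1-x_j^2)\Bigr)
$$
over $[-1,1]^n$, for a suitable $\mu>0$. No relaxation, duality,
probability, or iteration is involved. On the other hand, we prove only
the existence of the coloring, while \cite{JR} also finds one in
randomized polynomial time.

The ingredients of this function have a history. The hyperbolic cosine
potential goes back to Spencer \cite{Spe}, and forcing integrality by a
concave penalty is a classical device of integer programming \cite{Rag}.
Levy, Ramadas, and Rothvoss \cite{LRR}, Bansal, Laddha, and Vempala
\cite{BLV}, and Pesenti and Vladu \cite{PV} construct colorings by walks
along directions in which a potential has small second-order growth.
Closest in method is the recent work of Reis and Song \cite{RS} on the
constant in Spencer's ``six standard deviations'' theorem. They minimize
a potential over a subset of the cube and apply the second derivative
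test at the minimizer. What we add is the observation that the
logarithmic penalty above has just the curvature required by the
Binet--Cauchy estimate, so that one minimization proves
Theorem~\ref{t:main}.

\section{A direction of small curvature}

Determinants enter the proof of Theorem~\ref{t:main} only through the
next lemma. The calculation is adapted from \cite[Section~3]{Mat}.

\begin{lemma}\label{l:dir}
Let $C$ be a real matrix with rows $\vc_1,\ldots,\vc_m\in\R^k$, let
$D>0$ satisfy $\detlb(C)\le D$, and let $w_1,\ldots,w_m\ge0$ have
sum~$1$. Then some $\vy\in\R^k$ of Euclidean norm $1$ satisfies
$$
\sum_{i=1}^m w_i(\vc_i^T\vy)^2<\frac{eD^2}{k+1}.
$$
\end{lemma}

\heading{Proof. }
The left-hand side is $\vy^TM\vy$, where $M:=\sum_i w_i\vc_i\vc_i^T$ is
a positive semidefinite $k\times k$ matrix. By the Binet--Cauchy
formula, with $I$ ranging over the $k$-element subsets of $[m]$ (there
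are none if $k>m$),
$$
\det M=\sum_I\det(C[I,*])^2\prod_{i\in I}w_i
\le D^{2k}\sum_I\prod_{i\in I}w_i
\le D^{2k}\,\frac{(w_1+\cdots+w_m)^k}{k!}=\frac{D^{2k}}{k!}.
$$
Since $(k+1)^k/k!=\prod_{j=1}^k(1+1/j)^j<e^k$, we get
$\det M<\bigl(eD^2/(k+1)\bigr)^k$. Hence $M$ has an eigenvalue smaller
than $eD^2/(k+1)$, and we let $\vy$ be a corresponding unit eigenvector.
\proofend

\section{Proof of Theorem~\ref{t:main}}

Deleting columns increases neither $n$ nor $\detlb(A)$, so it is enough
to prove the bound for $\disc(A)$. We may assume $A\ne0$. Then
$D:=\detlb(A)>0$, and we set $\mu:=eD^2/2$. Both sides of the desired
inequality scale linearly with $A$, so after multiplying $A$ by a
positive number we may assume that
\begin{equation}\label{e:scale}
\mu\ln(n+1)=\ln(2m).
\end{equation}
The inequality to be proved then reads $\disc(A)\le2\ln(2m)$.

Let $\va_1,\ldots,\va_m$ be the rows of $A$, and define
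$$
P(\vx):=\sum_{i=1}^m\cosh(\va_i^T\vx),\qquad
Q(\vx):=1+\sum_{j=1}^n(1-x_j^2),\qquad
\Phi:=\ln P+\mu\ln Q.
$$
On the cube $[-1,1]^n$ we have $P,Q\ge1$. So $\Phi$ is continuous there,
and it attains its minimum over the cube at some point $\vz$.

We claim that $\vz\in\{-1,1\}^n$. Suppose, to the contrary, that
$J:=\{j:|z_j|<1\}$ has $k\ge1$ elements. Only the indices in $J$
contribute to the sum in $Q(\vz)$, and so $Q(\vz)\le k+1$. We apply
Lemma~\ref{l:dir} to $C:=A[*,J]$ with the weights
$w_i:=\cosh(\va_i^T\vz)/P(\vz)$, and we extend the resulting vector by
zeros outside $J$ to a unit vector $\vy\in\R^n$. The functions
$p(s):=P(\vz+s\vy)$ and $q(s):=Q(\vz+s\vy)$ satisfy
$$
\frac{p''(0)}{p(0)}=\sum_{i=1}^m w_i(\va_i^T\vy)^2<\frac{2\mu}{k+1},
\qquad
\frac{q''(0)}{q(0)}=-\frac{2}{Q(\vz)}\le-\frac{2}{k+1}.
$$
Every smooth positive function $g$ has
$(\ln g)''=g''/g-(g'/g)^2\le g''/g$. Therefore
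$$
\frac{d^2}{ds^2}\,\Phi(\vz+s\vy)\Big|_{s=0}
\le\frac{p''(0)}{p(0)}+\mu\,\frac{q''(0)}{q(0)}<0.
$$
But $\vy$ is supported on $J$, so $\vz+s\vy$ lies in the cube for all
sufficiently small $|s|$. Thus $s=0$ is a local minimum of
$\Phi(\vz+s\vy)$, where the second derivative cannot be negative. This
proves the claim.

Consequently $Q(\vz)=1$. Using $\cosh u\ge\frac12e^{|u|}$ and the
minimality of $\vz$, we obtain
$$
\|A\vz\|_\infty-\ln2\le\ln P(\vz)=\Phi(\vz)\le\Phi(\vzero)
=\ln m+\mu\ln(n+1).
$$
By (\ref{e:scale}), this says that $\|A\vz\|_\infty\le2\ln(2m)$.
\proofend

\heading{Remark. }
The logarithm in the penalty does the work of the $O(\log n)$ phases of
Bansal's walk. With $k$ coordinates still free, Lemma~\ref{l:dir} gives
a direction in which the curvature of $\ln P$ is $O(D^2/k)$. The
curvature of $\ln Q$ is at most $-2/(k+1)$ in every direction, so one
value of $\mu$ serves all $k$ at once. The price is only
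$\mu\ln Q(\vzero)=\mu\ln(n+1)$.

\heading{Remark. }
The same proof covers the existential part of Bansal's theorem, on which
\cite{Mat} relies. Let $A\ne0$, and let $H$ be its \emph{hereditary
vector discrepancy}. This is the least number such that for every
nonempty $J\subseteq[n]$ there are unit vectors $\vu_j\in\R^n$,
$j\in J$, with $\|\sum_{j\in J}a_{ij}\vu_j\|\le H$ for all $i$, where
$\|\cdot\|$ is the Euclidean norm. Let $C=A[*,J]$, let $k=|J|$, and let
$M$ be as in the proof of Lemma~\ref{l:dir}. If $\vy_r\in\R^J$ lists the
$r$th coordinates of the $\vu_j$, then
$$
\sum_{r=1}^n\vy_r^TM\vy_r
=\sum_{i=1}^m w_i\Bigl\|\sum_{j\in J}a_{ij}\vu_j\Bigr\|^2\le H^2,
\qquad \sum_{r=1}^n\|\vy_r\|^2=k.
$$
So $M$ has an eigenvalue at most $H^2/k<eH^2/(k+1)$, which is the
conclusion of Lemma~\ref{l:dir} with $D=H$. Hence Theorem~\ref{t:main}
remains true with $H$ in place of $\detlb(A)$.

\section{Proof of Lemma~\ref{l:union}}

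We follow the plan of \cite[Section~4]{Mat}, with the final estimate
done by the multinomial theorem. Put $D_\ell:=\detlb(A_\ell)$, and let
$B$ be a nonsingular $k\times k$ submatrix of $A$. After reordering its
rows, $B$ splits into horizontal blocks $B_1,\ldots,B_t$, where $B_\ell$
is a $k_\ell\times k$ submatrix of $A_\ell$ and $k_1+\cdots+k_t=k$. An
empty block contributes the factor $1$ to the products below.

By Fischer's inequality, the determinant of a positive definite matrix
is at most the product of the determinants of its diagonal blocks. We
apply it to $BB^T$, and then we expand each factor by the Binet--Cauchy
formula:
$$
\det(B)^2\le\prod_{\ell=1}^t\det(B_\ell B_\ell^T)
\le\prod_{\ell=1}^t\binom{k}{k_\ell}D_\ell^{2k_\ell}
\le\prod_{\ell=1}^t\frac{(kD_\ell^2)^{k_\ell}}{k_\ell!}.
$$
The last product is one term of the multinomial expansion of
$(kD_1^2+\cdots+kD_t^2)^k/k!$, all of whose terms are nonnegative. Since
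$k^k/k!\le e^k$, we conclude that
$|\det B|^{2/k}\le e(D_1^2+\cdots+D_t^2)$.
\proofend

\begin{thebibliography}{MNT20}

\bibitem[Ban10]{Ban}
N.~Bansal.
\newblock Constructive algorithms for discrepancy minimization.
\newblock In {\em Proc. 51st IEEE Symposium on Foundations of Computer
Science}, pages 3--10, 2010. arXiv:1002.2259.

\bibitem[BLV22]{BLV}
N.~Bansal, A.~Laddha, and S.~S. Vempala.
\newblock A unified approach to discrepancy minimization.
\newblock arXiv:2205.01023, 2022.

\bibitem[JR22]{JR}
H.~Jiang and V.~Reis.
\newblock A tighter relation between hereditary discrepancy and
determinant lower bound.
\newblock In {\em Proc. Symposium on Simplicity in Algorithms}, 2022.
arXiv:2108.07945.

\bibitem[LN23]{LN}
L.~Li and A.~Nikolov.
\newblock On the gap between hereditary discrepancy and the determinant
lower bound.
\newblock arXiv:2303.08167, 2023.

\bibitem[LRR17]{LRR}
A.~Levy, H.~Ramadas, and T.~Rothvoss.
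\newblock Deterministic discrepancy minimization via the multiplicative
weight update method.
\newblock In {\em Proc. Integer Programming and Combinatorial
Optimization}, 2017. arXiv:1611.08752.

\bibitem[LSV86]{LSV}
L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi.
\newblock Discrepancy of set-systems and matrices.
\newblock {\em European J. Combin.}, 7:151--160, 1986.

\bibitem[Mat13]{Mat}
J.~Matou\v{s}ek.
\newblock The determinant bound for discrepancy is almost tight.
\newblock {\em Proc. Amer. Math. Soc.}, 141(2):451--460, 2013.
arXiv:1101.0767.

\bibitem[MNT14]{MNT}
J.~Matou\v{s}ek, A.~Nikolov, and K.~Talwar.
\newblock Factorization norms and hereditary discrepancy.
\newblock arXiv:1408.1376, 2014.

\bibitem[P\'al10]{Pal}
D.~P\'alv\"olgyi.
\newblock Indecomposable coverings with concave polygons.
\newblock {\em Discrete Comput. Geom.}, 44(3):577--588, 2010.

\bibitem[PV22]{PV}
L.~Pesenti and A.~Vladu.
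\newblock Discrepancy minimization via regularization.
\newblock arXiv:2211.05509, 2022.

\bibitem[Rag69]{Rag}
M.~Raghavachari.
\newblock On connections between zero-one integer programming and
concave programming under linear constraints.
\newblock {\em Operations Research}, 17:680--684, 1969.

\bibitem[RS26]{RS}
V.~Reis and Z.~Song.
\newblock Three standard deviations suffice while one does not.
\newblock arXiv:2609.34471, 2026.

\bibitem[Spe77]{Spe}
J.~Spencer.
\newblock Balancing games.
\newblock {\em J. Combin. Theory Ser. B}, 23:68--74, 1977.

\end{thebibliography}

\end{document}
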